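\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Simple current extensions of grading-restricted vertex algebras:
a criterion and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a sum of irreducible modules
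for a simple grading-restricted vertex algebra, indexed by an abelian group, to be a
vertex (super)algebra: certain spaces of four-point intertwining maps must be
one-dimensional at every value of the cross-ratio. No complete reducibility,
cofiniteness, convergence or associativity is assumed. We then show by two examples
that fusion rules cannot replace this condition. In the first, the fusion product of
$W$ with itself is $V$, and the condition fails at exactly two cross-ratios. In the
second, all the hypotheses of Huang's construction of $V\oplus W$ hold except the
associativity of intertwining operators, and its conclusion is false.
\end{abstract}

\section{Introduction}

Many vertex operator algebras, the moonshine module among them, are obtained by
adjoining simple currents to a smaller algebra. In the basic case one has a simple
algebra $V$ and an irreducible module $W$, both self-dual. Frenkel, Huang and
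Lepowsky \cite{FHL} defined a vertex operator map on $V\oplus W$ and proved the
duality for triples containing at most two elements of $W$. The problem, raised for
simple currents by Li \cite{L2}, is whether it holds for three.

The general answers known so far rest on the associativity of intertwining operators.
Huang \cite[Theorem 4.1]{H2} proved that $V\oplus W$ is a quasi-vertex operator
(super)algebra when the invariant forms are symmetric, $W$ is graded by $\Z$ or
$\Z+\frac12$, and
\begin{enumerate}
\item[(i)] all $V$-modules are completely reducible and $\mathbb{R}$-graded;
\item[(ii)] for irreducible $M$, the fusion rule $N_{WW}^{M}$ is $1$ if $M\cong V$
and $0$ otherwise;
\item[(iii)] the intertwining operators among $V$-modules are associative.
\end{enumerate}
Carnahan \cite{C} and van Ekeren, M\"oller and Scheithauer \cite{EMS} treated general
abelian groups. Creutzig, Kanade and Linshaw \cite{CKL} removed (i) for invertible
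objects of a vertex tensor category. Huang \cite{H3} has since constructed such a
category from the $C_1$-cofinite modules for any M\"obius vertex algebra (see also
\cite{MN}). Together these results cover the $C_1$-cofinite simple currents.

In this paper we assume no finiteness beyond the grading restriction.
Theorem \ref{main} gives a necessary and sufficient condition for the extension to
exist, for any simple grading-restricted vertex algebra and any abelian group. In the
case above it says that $V\oplus W$ is a vertex (super)algebra if and only if the
intertwining maps $W\otimes W\otimes W\to\overline W$ at the points $(1,z,0)$ form a
one-dimensional space for every $z\ne0,1$. Being necessary, the condition holds
whenever one of the earlier theorems produces an extension. It also holds for
extensions by modules that are not $C_1$-cofinite. The proof of necessity shows that
the components of an extension always have group-like fusion rules, which is known in
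the presence of a vertex tensor category \cite{CKLR}.

One would prefer a condition on the fusion rules alone. We show that the two natural
statements of this kind are false. In Theorem \ref{first}, $V$ is a
$\mathcal W$-algebra of type $\mathcal W(2,4,6)$ and the fusion product of $W$ with
itself, among all lower-bounded generalized modules, is $V$. Nevertheless there is no
extension, and our condition fails exactly at $z=e^{\pm\pi i/3}$. In
Theorem \ref{second}, (i) and (ii) hold and again there is no extension. Thus (iii)
cannot be deleted from Huang's theorem. We do not decide whether (ii) suffices when
$V$ is rational in the stronger sense that all $\mathbb N$-gradable weak modules are
completely reducible.

Our main tool is the observation that a product of two fields, known only on a formal
neighborhood of the diagonal, is a rational function. This is an elementary case of
the algebraization of formal functions \cite{HM}. The connection on coinvariants that
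we use is standard \cite{FBZ,H1}, but our modules of coinvariants need not be finitely
generated. The first example was suggested by the spurious singularities of
$\beta\gamma$ correlation functions \cite{VV}, and the second by the fusion rules at
level $-\frac43$ \cite{G}. The proof of Lemma \ref{induction} uses differential
equations for subsets of the variables and auxiliary pairs of fields. Riesen \cite{R}
uses the same two devices to study the $C_2$-algebras of orbifolds.

Section 2 introduces intertwining maps and the rationality lemma. Section 3 contains
the criterion, and Sections 4 and 5 contain the two counterexamples.

\section{Intertwining maps}

We use the definitions of grading-restricted vertex algebra, quasi-vertex operator
algebra, module and intertwining operator in \cite[Section 2]{H2}. In particular,
modules are grading restricted. When $V$ has a conformal element, the operators $L(n)$
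on a module are its components. A module is \emph{irreducible} if it has no nonzero
proper subspace stable under all the operators $v_n$. In a vertex superalgebra we do
not require the parity to be determined by the weight. A vertex operator algebra is of
\emph{CFT type} if its weights are nonnegative and $V_{(0)}=\C\one$.

In the following definition $M$ may also be a lower-bounded generalized module. We
write $M'$ for its graded dual, $\overline M$ for its algebraic completion and $\pi_p$
for the projection to weight $p$.

\begin{defn}\label{map}
Let $W_1,\dots,W_n,M$ be $V$-modules and $z_1,\dots,z_n\in\C$ distinct. Put
$T=M'\otimes W_1\otimes\cdots\otimes W_n$. For a linear map
$I:W_1\otimes\cdots\otimes W_n\to\overline M$ let $\Phi$ be the corresponding
functional on $T$. We call $I$, or $\Phi$, an \emph{intertwining map at
$(z_1,\dots,z_n)$} if for $v\in V$ and $\bt=m'\otimes\mathbf w\in T$ there is a
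rational function $g_v(y)$, with finite poles only at the $z_i$, whose expansions at
$z_i$ and at $\infty$ are
\[
\Phi\bigl(Y(v,y-z_i)^{(i)}\bt\bigr)\qquad\text{and}\qquad
\langle m',Y(v,y)I(\mathbf w)\rangle .
\]
The superscript $(i)$ indicates the action on $W_i$.
\end{defn}

For a rational function $f$ with finite poles only at the $z_i$, let $X_{v,f}$ be the
operator $\sum_i\res_{y=z_i}f(y)Y(v,y-z_i)^{(i)}$ on $T$, minus the transpose of
$\res_y f(y)Y_M(v,y)$, where in the last term $f$ is expanded at $\infty$. By partial
fractions, $\Phi$ is an intertwining map if and only if $\Phi\circ X_{v,f}=0$ for all
$v$ and $f$. An intertwining operator $\Y$ is determined by the intertwining map
$\Y(\cdot,1)\cdot$ at $(1,0)$.

\begin{lemma}\label{nonzero}
If the $W_i$ are irreducible and $I\ne0$, then $I(w_1\otimes\cdots\otimes w_n)\neq0$
whenever all $w_i\ne0$.
\end{lemma}
\begin{proof}
If $I(\mathbf w)=0$, then every $g_v$ vanishes at $\infty$ and hence identically. So
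$I$ still vanishes when some $w_i$ is replaced by $v_jw_i$. Repeating this gives $I=0$.
\end{proof}

The degree of a rational function of $y$ is the order of its pole at $\infty$.

\begin{lemma}\label{rational}
Let $g=\sum_{j\ge j_0}g_j(y)\ep^j$, where the $g_j$ are rational functions with finite
poles only at the $z_i$ and $\deg g_j\le d-j$. Suppose that for some $K$ the
coefficients of
\[
P=\ep^K\prod_{i=1}^n(y-z_i)^K(y+\ep-z_i)^K\,g
\]
have no finite poles. Then $P$ is a polynomial in $y$ and $\ep^{\pm1}$.
\end{lemma}
\begin{proof}
The coefficient of $\ep^j$ in $P$ is a polynomial of degree at most $d+(2n+1)K-j$. It
is therefore zero for large $j$.
\end{proof}

We apply this as follows. Suppose that $V$ lies in the even part of a weight-graded
vertex superalgebra $U$ and that each $W_i$ is a $V$-submodule of a weak $U$-module.
Take finitely many homogeneous $c^l,d^l\in U$ with $\wt c^l+\wt d^l=\delta$, such that
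$b(\ep)=\sum_lY(c^l,\ep)d^l=\sum_jb_j\ep^j$ lies in $V((\ep))$. Put
$B(x_1,x_2)=\sum_lY(c^l,x_1)Y(d^l,x_2)$.

\begin{lemma}\label{bilocal}
For an intertwining map $\Phi$ and $\bt=m'\otimes\mathbf w$ with $m'$ homogeneous,
there is a rational function $G(y_1,y_2)$, with poles only on $y_1=y_2$, $y_1=z_i$ and
$y_2=z_i$, such that $G(y+\ep,y)=\sum_jg_{b_j}(y)\ep^j$. Its expansion for small
$|y_1-z_i|>|y_2-z_i|$ is
\[
\Phi\bigl(B(y_1-z_i,y_2-z_i)^{(i)}\bt\bigr).
\]
In its expansion at infinity, the component of total degree $\wt m'-p-\delta$ is
$\langle m',Y(b(\ep),y)\pi_pI(\mathbf w)\rangle$.
\end{lemma}
\begin{proof}
Since $\wt b_j=\delta+j$ and $M$ is lower bounded, $\deg g_{b_j}\le d-j$ for some $d$.
By weak commutativity and weak associativity, for large $K$ the series
$(x_1-x_2)^Kx_1^Kx_2^KB(x_1,x_2)w_i$ is a power series, and its value at
$(x_1,x_2)=(x+\ep,x)$ is $\ep^K(x+\ep)^Kx^KY(b(\ep),x)w_i$. Thus Lemma \ref{rational}
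applies, and the same identity gives the expansion at $(z_i,z_i)$. The last assertion
is the expansion of $g_{b_j}$ at $\infty$, sorted by weight.
\end{proof}

\section{The criterion}

Let $V$ be a simple grading-restricted vertex algebra and $A$ an abelian group. Let
$W^a$, $a\in A$, be irreducible $V$-modules with $W^0=V$. We assume that the weights of
$W^a$ lie in one coset of $\Z$ in $\frac12\Z$, depending additively on $a$. We also
assume that there are nonzero intertwining operators $\Y_{a,b}$ of types
$\binom{W^{a+b}}{W^aW^b}$; these involve only integer powers. We take
$\Y_{0,b}=Y_{W^b}$ and $\Y_{a,0}(w,x)v=e^{xL(-1)}Y(v,-x)w$.

An \emph{extension} is a vertex superalgebra structure on $U=\coprod_{a}W^a$, graded by
$A$ and by the given weights, which extends the $V$-module structure and $L(-1)$, in
which each $W^a$ is even or odd, and in which $Y(W^a,x)W^b\neq0$ for all $a,b$. For
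$z\ne0,1$, let $N_{abc}(z)$ be the dimension of the space of intertwining maps
\[
W^a\otimes W^b\otimes W^c\to\overline{W^{a+b+c}}\qquad\text{at }(1,z,0).
\]

\begin{prop}\label{necessary}
Suppose that an extension exists. Let $a=a_1+\dots+a_n$ and let $M$ be a $V$-module. At
any distinct points, the space of intertwining maps
$W^{a_1}\otimes\cdots\otimes W^{a_n}\to\overline M$ embeds in
$\Hom_V(W^a,\overline M)$. For $M=W^a$ it is one-dimensional.
\end{prop}
\begin{proof}
Composing with $e^{-z_nL(-1)}$, we may assume $z_n=0$. For $n=1$ the first assertion is
the definition. Let $n\geq2$ and let $\Phi$ be an intertwining map. For
$c\in W^{-a_1}$ and $d\in W^{a_1}$, let $G(c,d;\bt)$ be the function that
Lemma \ref{bilocal} attaches to $Y(c,\ep)d$. We claim that there is a functional
$\Phi'$ on $M'\otimes V\otimes W^{a_1+a_2}\otimes W^{a_3}\otimes\cdots$ such that the
expansion of $G(c,d;\bt)$ at $(y_1,y_2)=(z_1,z_2)$ is
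\begin{equation}\label{move}
\Phi'\bigl(m'\otimes Y(c,y_1-z_1)w_1\otimes Y(d,y_2-z_2)w_2\otimes w_3\otimes\cdots\bigr).
\end{equation}
The vectors $c_jw_1$ span $V$ and the vectors $d_jw_2$ span $W^{a_1+a_2}$, so we need
only check that relations among them are respected. Suppose $\sum_ld^l_{j_l}w_2^l=0$.
The corresponding sum of the residues $\res_{y_2=z_2}(y_2-z_2)^{j_l}G$ is a rational
function of $y_1$. By Lemma \ref{bilocal}, its expansion at $y_1=z_2$ is obtained by
applying $Y(c,y_1-z_2)$ to $\sum_ld^l_{j_l}w^l_2$, so it is zero. Relations among the
$c_jw_1$ are treated in the same way at $z_1$, using the skew-commutativity or
commutativity of $c$ and $d$. This proves the claim.

Let $X=X_{v,f}$, and put $X_yc=\sum_{j\ge0}\frac{1}{j!}f^{(j)}(y)v_jc$. The commutator
formula gives $[X,Y(c,y-z_i)^{(i)}]=Y(X_yc,y-z_i)^{(i)}$. Expanding at $(z_1,z_1)$ and
using $\Phi\circ X=0$, we obtain the identity of rational functions
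\[
G(c,d;X\bt)+G(X_{y_1}c,d;\bt)+G(c,X_{y_2}d;\bt)=0 .
\]
Expanded at $(z_1,z_2)$ by (\ref{move}), this says that $\Phi'\circ X=0$. So $\Phi'$ is
an intertwining map. If $\Phi'=0$, then all the functions $G$ vanish, so $g_v=0$ for
$v=c_jd$. These vectors span $V$, and $v=\one$ gives $\Phi=0$. Inserting $\one$ in the
first factor of $\Phi'$ gives an intertwining map at $(z_2,\dots,z_n)$, which
determines $\Phi'$ by Lemma \ref{nonzero}. The embedding follows by induction.

Now let $M=W^a$. Each homogeneous component of an element of
$\Hom_V(W^a,\overline{W^a})$ is an endomorphism of $W^a$. A nonzero one is bijective,
so it preserves weights and is a scalar. Hence the dimension is at most $1$. The value
at $(z_1,\dots,z_n)$ of the rational functions given by
$Y(w_1,x_1)\cdots Y(w_n,x_n)\one$ is an intertwining map. If it were zero, then by the
$L(-1)$-derivative property all derivatives of these functions would vanish at this
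point. This contradicts Lemma \ref{nonzero}.
\end{proof}

In particular, if $V$ has a conformal element and an extension exists, then
$N_{W^aW^b}^M=\dim\Hom_V(W^{a+b},M)$ for every $V$-module $M$.

For the converse, fix $a,b,c\in A$ and let
$T=(W^{a+b+c})'\otimes W^a\otimes W^b\otimes W^c$. Put $R=\C[z,z^{-1},(1-z)^{-1}]$. Let
$H$ be the quotient of $R\otimes T$ by the images of the operators $X_{v,f}$ at
$(1,z,0)$, for $f\in R[y,y^{-1},(y-1)^{-1},(y-z)^{-1}]$. For $\lambda\ne0,1$, the dual
of the fiber $H/(z-\lambda)H$ is the space of intertwining maps at $(1,\lambda,0)$. The
operator $\nabla=\partial_z+L(-1)^{(2)}$ satisfies
$[\nabla,X_{v,f}]=X_{v,\partial_zf}$, so it acts on $H$.

Call an $R$-linear map $\psi$ from $H$ to a field of Laurent series \emph{horizontal}
if $\psi\nabla=\partial_z\psi$. By the Jacobi identity and the $L(-1)$-derivative
property, the formal series
\begin{equation}\label{three}
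\begin{aligned}
\langle w',\Y_{a,b+c}(w_1,1)\Y_{b,c}(w_2,z)w_3\rangle&\in\C((z)),\\
\langle w',\Y_{b,a+c}(w_2,z)\Y_{a,c}(w_1,1)w_3\rangle&\in\C((z^{-1})),\\
\langle w',\Y_{a+b,c}(\Y_{a,b}(w_1,1-z)w_2,z)w_3\rangle&\in\C((1-z))
\end{aligned}
\end{equation}
define horizontal maps (compare \cite{H1}). They are nonzero by Lemma \ref{nonzero}.

\begin{lemma}\label{connection}
Suppose $N_{abc}(\lambda)=1$ for all $\lambda\ne0,1$. Then there is an $R$-linear map
$\phi:H\to R$ such that every horizontal map to one of the three fields in
(\ref{three}) is a constant multiple of the expansion of $\phi$.
\end{lemma}
\begin{proof}
The torsion submodule of $H$ is stable under $\nabla$. We first show that it is
contained in $(z-\lambda)H$ for every $\lambda\neq 0,1$. It suffices to treat $t$ with
$(z-\lambda)^jt=0$ and $j\geq1$. Applying $\nabla$ gives
$(z-\lambda)^{j-1}\bigl(jt+(z-\lambda)\nabla t\bigr)=0$, and the assertion follows by
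induction on $j$. So the torsion-free quotient $\bar H$ also has one-dimensional
fibers. Every horizontal map factors through $\bar H$.

Since $\bar H$ is countably generated and torsion free, its localization is free at
all but countably many $\lambda$. Hence it has rank one. Choose $0\ne\eta\in\bar H$, so
that $\bar H\subset\C(z)\eta$ and $\nabla\eta=\theta\eta$ with $\theta\in\C(z)$. The
localization of $\bar H$ at any $\lambda\ne0,1$ has nonzero fiber, so it is a proper
submodule of $\C(z)\eta$. It is therefore generated by $(z-\lambda)^{-m_\lambda}\eta$
for some $m_\lambda\ge0$. Stability under $\nabla$ means that
$\theta-m_\lambda/(z-\lambda)$ is regular at $\lambda$. Thus almost all $m_\lambda$
vanish. After replacing $\eta$ by $\prod_\lambda(z-\lambda)^{-m_\lambda}\eta$, we have
$\bar H=R\eta$ and $\theta\in R$.

A horizontal map is determined by the image $f$ of $\eta$, and $f'=\theta f$. By
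(\ref{three}) this equation has nonzero Laurent series solutions at $0$, $1$ and
$\infty$. So $\theta\,dz$ has at most simple poles, with integer residues, at these
points. Hence $\theta=m/z-n/(1-z)$ with $m,n\in\Z$, and all solutions are multiples of
$z^m(1-z)^n$. We take $\phi(\eta)=z^m(1-z)^n$.
\end{proof}

We shall use the existence theorem for vertex superalgebras (\cite{MP} and
\cite[Section 4.5]{K}). Let a superspace carry an even vector $\one$ and an even
operator $L(-1)$ that kills $\one$. Suppose we are given mutually local,
$L(-1)$-covariant fields that are regular on $\one$ and whose components generate the
space from $\one$. Then there is a unique vertex superalgebra structure in which these
fields are vertex operators.

\begin{thm}\label{main}
An extension exists if and only if
\begin{equation}\label{criterion}
N_{abc}(z)=1\qquad\text{for all nonzero }a,b,c\in A\text{ and all }z\in\C\setminus\{0,1\}.
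\end{equation}
In this case its vertex operators are nonzero multiples of the $\Y_{a,b}$. The module
$W^a$ is even or odd according to the sign $\sigma(a)$ in
\[
\Y_{a,a}(w_1,x)w_2=\sigma(a)\,e^{xL(-1)}\Y_{a,a}(w_2,-x)w_1 .
\]
\end{thm}
\begin{proof}
Proposition \ref{necessary} gives the necessity. It also shows that the vertex
operators of any extension are multiples of the $\Y_{a,b}$, and skew-symmetry then
gives the parity. Assume (\ref{criterion}).

We first prove that for $a,b\ne0$ and all $c$ there is $\kappa(a,b,c)\in\C^\times$ with
\begin{equation}\label{local}
(x_1-x_2)^K\bigl(\Y_{a,b+c}(w_1,x_1)\Y_{b,c}(w_2,x_2)
-\kappa(a,b,c)\,\Y_{b,a+c}(w_2,x_2)\Y_{a,c}(w_1,x_1)\bigr)=0 .
\end{equation}
Here $K\geq0$ is any integer such that $x^K\Y_{a,b}(w_1,x)w_2$ is a power series.

Let $c\ne0$. By Lemma \ref{connection} and the $L(0)$-conjugation formula, the matrix
coefficients of the two products and of the iterate are expansions of constant nonzero
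multiples of $x_1^d\phi(\bt)(x_2/x_1)$, where $d=\wt w'-\sum_i\wt w_i\in\Z$. This
function has poles only on $x_1=0$, $x_2=0$ and $x_1=x_2$. The iterate shows that the
last pole has order at most $K$. This gives (\ref{local}).

Keeping $c\neq0$, replace $\Y_{a,b}(w_1,x)w_2$ in the third series of (\ref{three}) by
$e^{xL(-1)}\Y_{b,a}(w_2,-x)w_1$. We get another horizontal map, which must be
proportional to the original one. By Lemma \ref{nonzero} for $\Y_{a+b,c}$,
\[
\Y_{a,b}(w_1,x)w_2=\kappa(a,b,0)\,e^{xL(-1)}\Y_{b,a}(w_2,-x)w_1
\]
for some $\kappa(a,b,0)\neq0$. In particular $\sigma(a)=\kappa(a,a,0)=\pm1$. Since
$\Y_{b,0}(w,x)\one=e^{xL(-1)}w$, it follows that the operator in (\ref{local}) for
$c=0$ kills $\one$. After multiplication by $(x_1-y)^{K'}(x_2-y)^{K'}$, for large $K'$,
this operator commutes with $Y(v,y)$. Applying it to $Y(v,y)\one$ and setting $y=0$, we
see that it kills $v$. So (\ref{local}) holds for all $c$.

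Next we remove the constants $\kappa$ on a covering of $U$. (This replaces the
cohomological argument of \cite{C}.) For a word $\mathbf a=(a_1,\dots,a_n)$ in nonzero
elements of $A$, (\ref{local}) shows that $\Y(w_1,x_1)\cdots\Y(w_n,x_n)\one$ is the
expansion of a power series divided by a power of $\prod_{i<j}(x_i-x_j)$. Call this
function $\phi_{\mathbf a}$. It is nonzero, and reordering the factors multiplies it by
a nonzero constant. If $a_i=a_j$, exchanging $(w_i,x_i)$ and $(w_j,x_j)$ multiplies it
by $\sigma(a_i)$, as one sees by moving these two factors to the last two places.

Give the letter $a$ the parity $\sigma(a)$. We can then choose
$\mu(\mathbf a)\in\C^\times$, equal to $1$ for $n\leq1$, so that the family
$\mu(\mathbf a)\phi_{\mathbf a}$ is supersymmetric under permutations of the triples
$(a_i,w_i,x_i)$. The ratio $\mu(a\mathbf a)/\mu(\mathbf a)$ does not depend on the
order of the letters of $\mathbf a$.

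Let $\Lambda$ be the free commutative monoid on $A\setminus\{0\}$ and
$\pi:\Lambda\to A$ the sum map. Put $\tilde U=\coprod_{m\in\Lambda}\tilde U_m$, where
$\tilde U_m$ is a copy of $W^{\pi(m)}$ whose parity is the total parity of the letters
of $m$. For $w\in W^a$, $a\ne0$, define a field on $\tilde U$ by
\[
\frac{\mu(a\mathbf a)}{\mu(\mathbf a)}\,\Y_{a,\pi(m)}(w,x):\
\tilde U_m\to\tilde U_{m+[a]}((x)),
\]
where $\mathbf a$ is any word representing $m$ and $[a]$ is the generator of $\Lambda$
given by $a$. By (\ref{local}) and the choice of $\mu$, these fields are mutually
local. They are also local with the fields $Y(v,x)$, $v\in V$. By irreducibility,
together they generate $\tilde U$ from $\one\in\tilde U_0$. The existence theorem makes
$\tilde U$ a $\Lambda$-graded vertex superalgebra.

For $m\in\pi^{-1}(0)$ let $\one_m$ be the copy of the vacuum in $\tilde U_m$. It is
killed by $L(-1)$, so its vertex operator $E_m$ is constant and supercommutes with all
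vertex operators. Up to sign, $E_m$ sends a product of generating fields applied to
$\one$ to the same product applied to $\one_m$. The latter is nonzero by
Lemma \ref{nonzero}. Hence $E_m:\tilde U_{m'}\to\tilde U_{m+m'}$ is a nonzero multiple
of the identity of $W^{\pi(m')}$. In particular $E_m^2\ne0$, so $E_m$ is even.

The $E_m$ thus span a commutative algebra in which $E_mE_{m'}$ is a nonzero multiple of
$E_{m+m'}$. Inverting them gives a commutative twisted group algebra of a free abelian
group, that is, a ring of Laurent polynomials. So we can rescale them to satisfy
$E_mE_{m'}=E_{m+m'}$.

Finally, $\sum_m(E_m-1)\tilde U$ is an $A$-graded ideal. The component of degree $a$ of
the quotient is the colimit of the $\tilde U_m$, $m\in\pi^{-1}(a)$, along the
isomorphisms given by the operators $E$. This system is directed: if
$\pi(m)=\pi(m')=a$ and $\pi(m'')=-a$, then $m+(m'+m'')=m'+(m+m'')$. So the component is
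$W^a$, and the quotient is an extension.
\end{proof}

Now let $V$ be a simple quasi-vertex operator algebra and $W$ an irreducible module
graded by $\Z$ or $\Z+\frac12$. Assume that both have nondegenerate symmetric invariant
bilinear forms. Let $V_e=V\oplus W$ carry the vertex operator map of \cite{FHL} and
\cite[Section 4]{H2}, whose component $Y_{WW}^V$ is the adjoint of $Y_{WV}^W$ with
respect to the forms. Write $N(z)$ for $N_{111}(z)$, where $A=\Z/2\Z$ and $W^1=W$.

\begin{cor}\label{two}
$V_e$ is a quasi-vertex operator algebra (if $W$ is graded by $\Z$) or superalgebra
(if $W$ is graded by $\Z+\frac12$) if and only if $N(z)=1$ for all $z\neq0,1$.
Otherwise $V\oplus W$ has no extension structure at all.
\end{cor}
\begin{proof}
Take $\Y_{1,1}=Y_{WW}^V$. The first part of the proof of \cite[Theorem 4.1]{H2}, which
uses only the two forms, shows that $\sigma(1)=1$ in the first case and
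$\sigma(1)=-1$ in the second. The constant multiplying $Y_{WW}^V$ in
Theorem \ref{main} can be removed by rescaling $W$. The $L(1)$-bracket formula holds
for each of the four components of the vertex operator map.
\end{proof}

\begin{exam}
Let $U$ be generated by mutually commuting generalized free fields $\alpha^n$ of
weights $n=1,2,\dots$, with $\alpha^n(x)\alpha^n(0)\sim x^{-2n}$. Let $V$ and $W$ be
the even and odd parts under $\alpha^n\mapsto-\alpha^n$. Then (\ref{criterion}) holds,
by Proposition \ref{necessary}. But no $\alpha^n$ is a sum of vectors $v_{-1}w$ with
$v\in V$ of positive weight and $w\in W$, since one of $v,w$ would have to involve
$\alpha^n$ and the total weight would exceed $n$. So $W$ is not $C_1$-cofinite.
\end{exam}

In both counterexamples the extension is excluded by the following remark.

\begin{lemma}\label{negative}
In the setting of Corollary \ref{two}, suppose that $V$ is of CFT type and that the
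lowest weight space of $W$ is one-dimensional, of weight $\delta<0$. Then there is no
extension.
\end{lemma}
\begin{proof}
Otherwise $V_e$ is a vertex superalgebra. Let $w$ span the lowest weight space. Then
$Y(w,x)w\in x^{-2\delta}(C\one+xV[[x]])$, and $C\ne0$ because $(w,w)\ne0$. The vacuum
component of $Y(w,x_1)\cdots Y(w,x_4)\one$ is therefore a homogeneous polynomial of
degree $-4\delta$ divisible by $\prod_{i<j}(x_i-x_j)^{-2\delta}$. The latter has degree
$-12\delta$, so the polynomial is zero. But dividing it by
$(x_1-x_2)^{-2\delta}(x_3-x_4)^{-2\delta}$ and setting $x_1=x_2$, $x_3=x_4$ gives
$C^2$.
\end{proof}

\section{The first counterexample}

Let $\mathcal S$ be the $\beta\gamma$ system, generated by the fields
$\beta(y)=\sum_r\beta_ry^{-r-1/2}$ and $\gamma(y)=\sum_r\gamma_ry^{-r-1/2}$, where
$r\in\Z+\frac12$ and $[\beta_r,\gamma_s]=\delta_{r+s,0}$. The group $SL_2(\C)$ acts on
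the span of $\beta$ and $\gamma$, and we put $V=\mathcal S^{SL_2}$. This is a vertex
operator algebra of CFT type with central charge $-1$. It is strongly generated in
weights $2$, $4$ and $6$ \cite{Lin}. We shall use
\[
B(y_1,y_2)=\beta(y_1)\gamma(y_2)-\gamma(y_1)\beta(y_2),
\]
for which
\[
b(\ep)=Y(\beta,\ep)\gamma-Y(\gamma,\ep)\beta=2\ep^{-1}\one-2\ep\,\omega+O(\ep^2),
\]
where $\omega$ is the conformal element.

Let $\mathcal C=\{\frac12,-\frac32,-\frac52,\dots\}$, so that $\Z+\frac12$ is the
disjoint union of $\mathcal C$ and $-\mathcal C$. Let
\[
\mathcal H=\C[\beta_r,\gamma_r\mid r\in\mathcal C]\,w,\qquad
\beta_rw=\gamma_rw=0\quad(r\notin\mathcal C).
\]
This is an irreducible weak $\mathcal S$-module with a compatible action of $SL_2$. Its
weights are not bounded below. We put $W=\mathcal H^{SL_2}$.

By the first fundamental theorem for $SL_2$, $W$ is spanned by the monomials in the
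operators $\Omega_{rs}=\beta_r\gamma_s-\gamma_r\beta_s$, with $r\ne s$ in $\mathcal C$,
applied to $w$. Each such $\Omega_{rs}$ has weight $-r-s\ge1$. So $W$ is grading
restricted, with lowest weight space $\C w$. Directly,
\begin{equation}\label{Bw}
B(y_1,y_2)w=\Bigl(\frac2{y_1-y_2}-\frac2{y_1}+\frac2{y_2}\Bigr)w
+\sum_{r,s\in\mathcal C}y_1^{-r-1/2}y_2^{-s-1/2}\,\Omega_{rs}w .
\end{equation}
The coefficient of $\ep$ at $(y_1,y_2)=(y+\ep,y)$ gives $L(0)w=-w$. The exponents in
the sum are $-1,1,2,3,\dots$; the exponent $0$ is missing. We put
$\mathcal L=\C y^{-1}\oplus y\C[[y]]$.

\begin{thm}\label{first}
$V$ is simple, $W$ is irreducible and graded by $\Z$, and both have nondegenerate
symmetric invariant bilinear forms. Moreover:
\begin{enumerate}
\item For every lower-bounded generalized $V$-module $M$, every intertwining map
$W\otimes W\to\overline M$ at $(1,0)$ is the composition of $Y_{WW}^V(\cdot,1)\cdot$
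with a unique homomorphism $V\to M$. Thus the fusion product of $W$ with itself is $V$.
\item There is no extension structure on $V\oplus W$.
\item $N(z)=1$ if and only if $z^2-z+1\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
For $0\ne\xi\in W$, the vectors $u_n\xi$ with $u\in\mathcal S$ span $\mathcal H$.
Projecting onto invariants shows that those with $u\in V$ span $W$. So $W$ is
irreducible, and in the same way $V$ is simple. Since $V_{(1)}=0$, $V$ has a
nondegenerate symmetric invariant form \cite{L1}.

The algebra $V$ is strongly generated by its elements of degree two in $\beta$ and
$\gamma$. As a module for $L(0)$ and $L(\pm1)$, these form the exterior square of the
lowest weight module of weight $\frac12$. So $V$ is strongly generated by quasi-primary
vectors of even weight. The weight-preserving component of such a vector acts by the
same scalar on the lowest weight spaces of $W$ and $W'$. These components generate the
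action of Zhu's algebra, so $W\cong W'$ \cite{Z}. The resulting form is symmetric
because it does not vanish on $\C w$. Part 2 now follows from Lemma \ref{negative}.

We prove Part 1. We may assume that the weights of $M$ are congruent modulo $\Z$. Let
$I$ be a nonzero intertwining map. Let $\xi_0$ be the lowest nonzero component of
$\xi=I(w\otimes w)$, and let $p$ be its weight. Take $m'\in M'$ of weight $p+1$, and
let $G$ be the function that Lemma \ref{bilocal} attaches to $B$ and
$m'\otimes w\otimes w$. At infinity $G$ has total degree at most $0$, and its component
of degree $0$ is $\langle m',Y(b(\ep),y)\xi_0\rangle$. Put
\[
S=\frac2{y_1-y_2}+\frac2{y_1(y_2-1)}-\frac2{(y_1-1)y_2},\qquad
G_0=G-\langle m',\xi\rangle S .
\]
By (\ref{Bw}), the expansions of $G_0$ at $(0,0)$ and $(1,1)$ are antisymmetric and lie
in $\mathcal L$ in each variable. Hence $G_0$ is an antisymmetric element of
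$\mathcal K\otimes\mathcal K$, where $\mathcal K$ consists of the functions
\[
P(y)+\frac{c_0}{y}+\frac{c_1}{y-1}\qquad(P\text{ a polynomial})
\]
with zero constant term at $0$ and at $1$. These conditions say that $c_1=P(0)$ and
$c_0=-P(1)$. So $\mathcal K$ has a basis of the form $y^j+O(y^{-1})$, $j\ge0$.

If $G_0\ne0$, its top component at infinity is thus a nonzero antisymmetric polynomial,
which has degree at least $1$. This is impossible, so $G_0=0$. Since $S$ has degree
$-1$, we get $\langle m',Y(b(\ep),y)\xi_0\rangle=0$. The coefficient of $\ep$ shows that
$L(-1)\xi_0=0$.

By \cite{L1}, there is then a homomorphism $\varphi:V\to M$ with
$\varphi(\one)=\xi_0$. In particular $p=0$. The lowest component of $Y_{WW}^V(w,1)w$ is
a nonzero multiple of $\one$. So for a suitable constant $C$, the value of
$I-C\varphi\circ Y_{WW}^V(\cdot,1)\cdot$ on $w\otimes w$ has no component of weight
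$\le0$. By what we have just proved, this intertwining map is zero. Uniqueness is
clear.

We prove Part 3. The space $W'$ consists of the invariants in the right module
$w'\,\C[\beta_r,\gamma_r\mid r\notin\mathcal C]$, where $w'$ is killed by the other
components. Let $T_d\subset T=W'\otimes W^{\otimes3}$ be the span of the tensors
involving at most $d$ factors $\Omega_{rs}$ in all. Then $T_0$ is spanned by
$\bt_0=w'\otimes w^{\otimes3}$. Let $\Phi$ be an intertwining map at
$(z_1,z_2,z_3)=(1,z,0)$ that vanishes on $T_d$. Take $\bt\in T_d$, and let $G$ be the
function attached to $B$ and $\bt$.

The terms of $B$ that contain an annihilation operator preserve $T_d$. So the expansion
of $G$ at $(z_i,z_i)$ is
\[
\sum_{r,s\in\mathcal C}(y_1-z_i)^{-r-1/2}(y_2-z_i)^{-s-1/2}\,\Phi(\Omega_{rs}^{(i)}\bt).
\]
Its expansion at infinity is the analogous sum over $r,s\notin\mathcal C$, with
$\Omega_{rs}$ acting on $W'$. There the exponents are $0,-2,-3,\dots$. Thus, in each
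variable, $G$ has the form $c_0+\sum_ic_i/(y-z_i)$ with
\[
-\sum_{j}c_j=0,\qquad c_0+\sum_{j\ne i}\frac{c_j}{z_i-z_j}=0\quad(i=1,2,3).
\]
The matrix of this system is antisymmetric, with Pfaffian
\[
-\Bigl(\frac1z-1+\frac1{1-z}\Bigr)=-\frac{z^2-z+1}{z(1-z)} .
\]
If this is invertible, then $G=0$, so $\Phi$ vanishes on $T_{d+1}$. By induction,
$\Phi(\bt_0)=0$ implies $\Phi=0$.

Let $R'=R[(z^2-z+1)^{-1}]$ and $H'=R'\otimes_RH$. The argument just given uses only
partial fractions, Lemma \ref{rational} and the inverse of this matrix. It therefore
applies when $\Phi$ takes values in an $R'$-module. Applied to the quotient map
$H'\to H'/R'\bt_0$, it shows that $H'$ is cyclic. The first series in (\ref{three})
gives a nonzero map $H'\to\C((z))$, so $H'$ is free of rank one. Hence $N(z)=1$ when
$z^2-z+1\ne0$.

By Part 2 and Corollary \ref{two}, $N(z)\ne1$ at one of the two roots. The affine map
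$y\mapsto1-y$ shows that $N(z)=N(1-z)$, so this holds at both.
\end{proof}

\begin{rema}
For any $V$ and $W$ as in Corollary \ref{two}, $N(z)$ is invariant under the group of
order six generated by $z\mapsto1-z$ and $z\mapsto z^{-1}$. The smallest orbit of this
group in $\C\setminus\{0,1\}$ is $\{e^{\pm\pi i/3}\}$. So in Theorem \ref{first} the
criterion fails on as small a set as possible.
\end{rema}

\section{The second counterexample}

Let $q\ge5$ be an integer with $q\equiv1\pmod4$, and put $k=-2+2/q$. Let $U$ be the
simple affine vertex operator algebra of $\mathfrak{sl}_2$ at level $k$, with the
standard generators $e,f,h$. Let $g=e^{\pi ih_0/2}$, which fixes $h$ and negates $e$
and $f$. We put $V=U^g$. This is a simple vertex operator algebra of CFT type. It has a
nondegenerate symmetric invariant form, since $L(1)V_{(1)}=0$ \cite{L1}.

We use the following results of Dong, Li and Mason \cite[Section 2]{DLM}. The
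irreducible highest weight modules $L(k,j)$ with $j=-2s/q$, $0\le s<q$, are weak
$U$-modules. Every weak $U$-module on which the positive nilpotent subalgebra of
$\widehat{\mathfrak{sl}}_2$ acts locally nilpotently is a direct sum of these. Every
$U$-module is a direct sum of copies of $U$.

On a $g$-twisted module the components $e_r$ and $f_r$ have $r\in\Z+\frac12$. The
operators $e_{n+1/2}$, $f_{n-1/2}$ and $h_n+\frac k2\delta_{n,0}$ make it a weak
$U$-module, and this correspondence is reversible \cite{L2}. It follows that every
grading-restricted $g$-twisted $U$-module is a direct sum of the irreducible modules
\[
M_\mu,\qquad \mu=2l/q,\quad l\in\Z,\quad |l|\le(q-1)/2 .
\]
The module $M_\mu$ is grading restricted. Its lowest weight space is one-dimensional,
with $h_0=\mu$ and $L(0)=(2\mu^2+k)/(8(k+2))$. Each of $U$ and the $M_\mu$ is the sum
of two irreducible $V$-modules, distinguished by the eigenvalues of $h_0$ modulo $4$.

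Let $W$ be the summand of $M_0$ on which these eigenvalues lie in $4\Z$. Its lowest
weight is $(1-q)/8$. So $W$ is graded by $\Z+\frac12$ for $q=5$ and by $\Z$ for $q=9$.

\begin{lemma}\label{induction}
Every $V$-module $M$ is a direct sum $M_+\oplus M_-$, where $M_+$ is a $V$-submodule of
a $U$-module and $M_-$ is a $V$-submodule of a grading-restricted $g$-twisted
$U$-module.
\end{lemma}
\begin{proof}
Call the letters $e$ and $f$ odd. Call a word $\alpha=(u_1,\dots,u_n)$ in $e,f,h$ even
if it has an even number of odd letters. For such a word put
\[
u_\alpha(x)=\Delta(x)Y(u_1,x_1)\cdots Y(u_n,x_n)\one\in V[[x_1,\dots,x_n]],\qquad
\Delta(x)=\prod_{i<j}(x_i-x_j)^2 .
\]
Fix homogeneous $\xi\in M$ and $\xi'\in M'$. The series
$\langle\xi',Y_M(u_\alpha(x),y)\xi\rangle$ is killed by
$\partial_y-\sum_i\partial_{x_i}$. So it equals $F_\alpha(y+x_1,\dots,y+x_n)$, where
$F_\alpha$ lies in the completion of $\C[y_1^{\pm1},\dots,y_n^{\pm1}]$ along
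$y_1=\dots=y_n$. It is invariant under simultaneous permutations of the letters and the
variables. The completion contains the linearly independent monomials
$\prod_iy_i^{r_i}=y_n^{\sum r_i}\prod_i(y_i/y_n)^{r_i}$ with $\sum r_i\in\Z$. Up to
scalars, these are the simultaneous eigenvectors of the operators
$D_i=y_i\partial_{y_i}$.

We claim that $F_\alpha$ is a finite linear combination of monomials in which $r_i\in\Z$
for the letters $h$, while the $r_i$ for the odd letters lie either all in $\Z$ or all
in $\Z+\frac12$.

Write $\alpha=\alpha'\alpha''$ with both words even, and let $i$ and $j$ run over their
respective positions. In $V$ we have
\[
\prod_{i,j}(x_0+x_i-x_j)^2\,Y(u_{\alpha'}(x'),x_0)u_{\alpha''}(x'')=u_\alpha(x_0+x',x''),
\]
which has no negative powers of $x_0$. By the duality for $M$, applied to each
coefficient in $x'$ and $x''$, the series
\begin{equation}\label{factor}
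\prod_{i,j}(y'+x_i-y''-x_j)^2\,
\langle\xi',Y_M(u_{\alpha'}(x'),y')Y_M(u_{\alpha''}(x''),y'')\xi\rangle
\end{equation}
has coefficients in $\C[y'^{\pm1},y''^{\pm1}]$ and does not depend on the order of the
two vertex operators. Its expansion along $y'=y''$ is $F_\alpha(y'+x',y''+x'')$.

Substitute $x_j=y''s_j$. The power of $y''$ in $Y_M(u_{\alpha''}(y''s),y'')$ is then
the weight of the corresponding operator plus a constant independent of the monomial in
$s$. As $M$ is lower bounded, the powers of $y''$ in (\ref{factor}) are bounded below.
Using the other order, they are bounded above. Hence $F_\alpha$ is killed by a
polynomial in $\sum_jD_j$ with distinct integer roots.

By symmetry, this applies to $D_i$ if $u_i=h$, and to $D_i+D_j$ if $u_i$ and $u_j$ are
odd and $i\neq j$. If there are at least four odd letters, the identity
\[
2D_i=(D_i+D_j)+(D_i+D_l)-(D_j+D_l)
\]
shows that these commuting operators span all the $D_i$. The claim follows in this
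case. In general, append the pair $(e,f)$ and set its two variables equal to $y$. This
gives $k\prod_i(y_i-y)^4F_\alpha$, and the coefficient of $y^{4n}$ is $kF_\alpha$. So
the claim for the longer word implies the claim for $\alpha$.

Consider formal products $a=(u_1)_{r_1}\cdots(u_n)_{r_n}$ with $\alpha$ even, where
$r_i\in\Z$ for $u_i=h$ and $r_i\in\frac12\Z$ otherwise. Define an operator $\rho(a)$ on
$M$ by letting $\langle\xi',\rho(a)\xi\rangle$ be the coefficient of
$\prod_iy_i^{-r_i-1}$ in $F_\alpha/\Delta(y)$, expanded in $|y_1|>\dots>|y_n|$. By
(\ref{factor}), $\rho(a'a'')=\rho(a')\rho(a'')$. By the claim, $\rho(a)=0$ if the odd
letters of $a$ carry both integer and noninteger indices.

Let $M_+$, respectively $M_-$, be the sum of the images of the $\rho(a)$ such that $a$
contains odd letters, all with integer, respectively noninteger, indices. Both spaces
are stable under all $\rho(a)$, and the operators defining each of them kill the other.
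On a given weight space, every operator $v_n$ with $v\in V$ is a linear combination of
the $\rho(a)$. The identity is a linear combination of the $\rho(e_rf_s)$, because
$F_{(e,f)}(y,y)=k\langle\xi',\xi\rangle$. Therefore $M=M_+\oplus M_-$ as $V$-modules.

Now assume $M=M_\pm$, so that only one kind of monomial occurs in $F_\alpha$. The polar
parts of $F_\alpha/\Delta$ along $y_i=y_j$ are given by the operator product expansions
of the currents, since this is true in the completion. By the residue theorem, $\rho$
respects the relations of the untwisted, respectively twisted, affine Lie algebra. Let
$\mathcal A=\mathcal A^0\oplus\mathcal A^1$ be the enveloping algebra of this Lie
algebra at level $k$, graded by the parity of the number of odd letters. Then $M$ is an
$\mathcal A^0$-module, and we put
\[
\tilde M=\mathcal A\otimes_{\mathcal A^0}M=M\oplus M^1 .
\]
For a fixed allowed index $r$ we have $k=[e_r,f_{-r}]-[e_{r-1},f_{1-r}]$. So these four
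operators embed each weight space of $M^1$ into a sum of four weight spaces of $M$.
Thus $\tilde M$ is grading restricted, and it is a module, untwisted or twisted, for
the universal affine vertex operator algebra $\hat U$.

The matrix coefficients on $M$ of the products of currents are the functions
$F_\alpha/\Delta$. So by associativity $\hat U^g$ acts on $M$ through the given action
of $V$. Let $J$ be the kernel of $\hat U\to U$. Then $J^g$ kills $M$. If $u\in J$ is
odd, $x\in\{e,f\}$ and $\xi\in M$, then $x_ru_s\xi$ is a linear combination of
components of the vectors $x_ju\in J^g$ applied to $\xi$. It is therefore zero, and so
$u_s\xi=0$. Since $J$ is an ideal and $M$ generates $\tilde M$, $J$ kills $\tilde M$.
\end{proof}

\begin{thm}\label{second}
All $V$-modules are completely reducible and $\mathbb Q$-graded. The irreducible module
$W$ has a nondegenerate symmetric invariant bilinear form. For irreducible $M$, the
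fusion rule $N_{WW}^M$ is $1$ if $M\cong V$ and $0$ otherwise. But there is no
extension structure on $V\oplus W$.
\end{thm}
\begin{proof}
By Lemma \ref{induction}, every $V$-module is a direct sum of irreducible summands of
$U$ and of the $M_\mu$. This proves the first assertion. Since $|\mu|<1$, the only
irreducible modules on which $h_0$ has an eigenvalue in $4\Z$ are $V$ and $W$. Their
lowest weights differ, so $W'\cong W$. The resulting form is symmetric because the
lowest weight space is one-dimensional. Lemma \ref{negative} shows that there is no
extension.

By the symmetries of fusion rules \cite{FHL}, $N_{WW}^V=\dim\Hom_V(W,W')=1$.
Intertwining maps are equivariant for $h_0$, so $N_{WW}^M=0$ unless $M$ is isomorphic
to $V$ or $W$.

It remains to exclude a nonzero intertwining map $I:W\otimes W\to\overline W$ at
$(z_1,z_2)=(1,0)$. Choose $\mathbf w$ with $I(\mathbf w)\ne0$. Let $\xi$ be the lowest
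nonzero component of $I(\mathbf w)$, and take a homogeneous $m'$ with
$\langle m',\xi\rangle\neq0$. Write $Y(e,\ep)f=\sum_jb_j\ep^j$, and form
$\Gamma=\sum_jg_{b_j}(y)\ep^j$ for $\bt=m'\otimes\mathbf w$. For $\zeta\in W$ and large
$K$, weak associativity in the twisted module $M_0$ gives
\begin{equation}\label{twisted}
\ep^2(x+\ep)^Kx^{K+1}(1+\ep/x)^{1/2}\,Y(Y(e,\ep)f,x)\zeta\in W[[x,\ep]] .
\end{equation}
So Lemma \ref{rational} applies to
\[
\Bigl(1+\frac{\ep}{y-1}\Bigr)^{1/2}\Bigl(1+\frac{\ep}{y}\Bigr)^{1/2}\Gamma ,
\]
and this series is a rational function of $y$ and $\ep$. Its top component at infinity
is $(1+\ep/y)\Gamma_0$, where $\Gamma_0=\langle m',Y(Y(e,\ep)f,y)\xi\rangle$. Hence
$\Gamma_0$ is rational. It is nonzero, since its coefficient of $\ep^{-2}$ is
$k\langle m',\xi\rangle$. But by (\ref{twisted}) and homogeneity,
$(1+\ep/y)^{1/2}\Gamma_0$ is also rational. This is a contradiction.
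\end{proof}

\begin{rema}
Taking $q=9$ and $q=5$, we see that both the algebra case and the superalgebra case of
\cite[Theorem 4.1]{H2} become false when the associativity hypothesis is omitted. That
theorem then shows that the intertwining operators among $V$-modules are not
associative, although the category of $V$-modules is semisimple and has only finitely
many simple objects.
\end{rema}

\end{document}
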